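# Heavy traffic for fractionally differentiated random walks: the boundary case and the phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the all-time supremum of a fractionally differentiated random walk, or of a similar FARIMA process, with a small negative drift. We give a necessary and sufficient condition for it to be finite, and an equivalent of the ruin probability which is uniform in the drift and in the initial capital. This settles the cases left open by Barbe and McCormick; in their boundary case, no centering and scaling yields a nondegenerate limit. We then find the heavy-traffic behavior in every domain of attraction of index in $(1,2]$, when the tail which causes ruin is regularly or rapidly varying.

**Keywords:** heavy traffic, ruin probability, FARIMA process, regular variation, fractional stable process.

## 1. Introduction and main results

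This paper determines when the maximal loss of a fractionally differentiated claim process is finite, and how it grows as the safety loading vanishes. We keep the setting of Barbe and McCormick (2011b). The motivations from insurance and queueing can be found in Barbe and McCormick (2011a).

Let $X,X_1,X_2,\dots$ be independent with distribution function $F$, and put $X_i=0$ for $i\le0$. The $(g,F)$-process attached to a power series $g(x)=\sum_{j\ge0}g_jx^j$ is
$$S_n=\sum_{0\le j<n}g_jX_{n-j}.$$
Two assumptions are always in force:
$$(g_n)\text{ is ultimately positive and regularly varying of index }\gamma-1,\quad 0<\gamma<1,\tag{1.1}$$
$$F\text{ is centered and nondegenerate.}\tag{1.2}$$
The basic example is the fractionally differentiated random walk, $g(x)=(1-x)^{-\gamma}$. With $G_n=\sum_{0\le j<n}g_j\sim ng_n/\gamma$, we study
$$M_a=\sup_{n\ge0}\,(S_n-aG_n)$$
as the positive number $a$ tends to $0$. Some results also require that, for a positive sequence $(\sigma_n)$ and a centered stable Lévy process $L$ of index $\alpha\in(1,2]$,
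$$(X_1+\dots+X_n)/\sigma_n\to L(1)\quad\text{in distribution.}\tag{1.3}$$

Write $F_*$ for the distribution function of $|X|$, and use a bar for tails. Barbe and McCormick (2011b) assume (1.3) with $\alpha<2$, and $\overline F\sim p\overline F_*$ with $p>0$. They add a condition on the lower tail if $p=1$. Setting $k(n)=G_n/F_*^{\leftarrow}(1-1/n)$, they prove that $M_a$ is infinite if $k$ has a finite limit, and that a rescaled $M_a$ converges in distribution if $\alpha\gamma>1$. Two cases with $\alpha\gamma=1$ remain open there. In the first $k$ tends to infinity, and they suggest that the limit theorem may persist. In the second $k$ oscillates.

Our results are expressed through the largest effect that one innovation can have on the process,
$$Y=\sup_{j\ge0}g_jX=g^+X_++g^-X_-,\qquad g^+=\max_jg_j,\quad g^-=\max_j(-g_j)_+ .$$
Let $H$ be the distribution function of $Y$, and consider the condition
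$$\sum_{n\ge1}\overline H(G_n)<\infty.\tag{1.4}$$

**Theorem 1.1.** *(i) If (1.4) fails, then $M_a=+\infty$ almost surely for every $a$.*

*(ii) If (1.4) holds, then $M_a<\infty$ almost surely for every $a$.*

This is a one-sided form, for regularly varying weights, of the strong law for Cesàro means due to Lorentz (1955), Chow and Lai (1973), and Déniel and Derriennic (1988).

When (1.4) holds, define
$$\Psi_a(x)=\sum_{n\ge1}\overline H(x+aG_n).$$

**Theorem 1.2.** *Assume (1.4), that $\overline H$ is regularly varying of index $-\beta$, and that*
$$\mathrm E|X|^r<\infty\ \text{ for some }r\in(1,2]\text{ with }\gamma-1+1/r<1/\beta.\tag{1.5}$$
*Then, as $x+1/a\to\infty$ with $x\ge0$ and $0<a\le1$,*
$$\mathrm P\{M_a>x\}\sim1-e^{-\Psi_a(x)}.$$

Thus the relative error vanishes with $a$, uniformly in $x$. For fixed $a$ and $\beta\gamma>1$, the estimate is due to Barbe and McCormick (2008, Theorems 2.1.1 and 2.2.1). Uniform estimates for ordinary random walks were obtained by Olvera-Cravioto, Blanchet and Glynn (2011) and Denisov and Kugler (2014).

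Condition (1.4) holds if $\beta\gamma>1$ and fails if $\beta\gamma<1$. Put $b_n=H^{\leftarrow}(1-1/n)$. In what follows, $\Lambda$ is an integer which tends to infinity as $a$ tends to $0$.

**Corollary 1.3.** *Under the assumptions of Theorem 1.2, the distribution of $\Psi_a(M_a)$ converges to the standard exponential one as $a\to0$. Moreover:*

*(i) If $\beta\gamma>1$ and $aG_\Lambda\sim b_\Lambda$, then for $x>0$, with $\mathrm B$ the beta function,*
$$\lim_{a\to0}\mathrm P\{M_a\le xb_\Lambda\}=\exp\Bigl(-\frac1\gamma\,\mathrm B\Bigl(\frac1\gamma,\beta-\frac1\gamma\Bigr)x^{1/\gamma-\beta}\Bigr).$$

*(ii) If $\beta\gamma=1$, Theorem 1.2 remains true with $\Psi_a^0(x)=\sum_{n:\,aG_n>x}\overline H(aG_n)$ in place of $\Psi_a(x)$. No centering and scaling of $M_a$ has a nondegenerate limiting distribution, even along a subsequence.*

In the setting of Barbe and McCormick (2011b),
$$\overline H\sim\bigl(p(g^+)^\alpha+(1-p)(g^-)^\alpha\bigr)\overline F_*,$$
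so $\beta=\alpha$ and (1.5) is automatic. Assertion (i) is then their limit theorem, without the condition on the lower tail. Assertion (ii) shows that this theorem never extends to the boundary. Finally, if $\liminf k<\infty$, then $n\overline H(G_n)$ does not tend to $0$, so (1.4) fails and $M_a$ is infinite. No case of their problem remains open.

*Example.* Let $1<\alpha<2$ and $G_n=n^{1/\alpha}$. Let $F$ be symmetric with $\overline F(y)\sim y^{-\alpha}(\log y)^{-1-d}$. Then $k\to\infty$ as soon as $d>-1$, but $M_a$ is finite only if $d>0$. In that case $\Psi^0_a(x)\sim(\alpha/d)a^{-\alpha}(\log x)^{-d}$ as $x\to\infty$, uniformly in $a\le1$. Hence
$$\lim_{a\to0}\mathrm P\{a^{\alpha/d}\log M_a\le u\}=\exp\bigl(-(\alpha/d)u^{-d}\bigr),\qquad u>0 .$$

We turn to lighter tails. Under (1.3), set
$$h=\gamma-1+1/\alpha,\qquad v_n=g_n\sigma_n .$$
Condition (1.5) holds if $1/\beta>h$. It may fail when $p=0$ or $\alpha=2$, and the moderate innovations can then compete with the large ones. We will need that
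$$(g_n)\text{ is ultimately nonincreasing,}\tag{1.6}$$
which is true for the FARIMA processes satisfying (1.1).

For $h>0$, let $Z$ be a measurable version of the process
$$Z(t)=\int_0^t(t-u)^{\gamma-1}\,\mathrm dL(u),$$
which is continuous in probability. Given a measure $\mu$ on $(0,\infty)$, let $\sum_i\delta_{(t_i,y_i)}$ be a Poisson process on $(0,\infty)^2$ with intensity $\mathrm dt\otimes\mu$, independent of $Z$. For $w\ge0$ put
$$\mathcal M(w,\mu)=\sup_{t\in\mathbb Q,\,t\ge0}\bigl(wZ(t)-t^\gamma\bigr)\ \vee\ \sup_i\bigl(wZ(t_i)+y_i-t_i^\gamma\bigr).$$

**Theorem 1.4.** *Assume (1.3), (1.6) and $h>0$. Let $(s_n)$ be regularly varying of index $h$, with $v_n/s_n$ and $n\overline H(s_n)$ bounded, and let $aG_\Lambda\sim s_\Lambda$. Suppose that $a\to0$ along a sequence for which*
$$v_\Lambda/s_\Lambda\to w,\qquad \Lambda\overline H(ys_\Lambda)\to\mu(y,\infty)\ \text{ whenever }y>0\text{ and }\mu\{y\}=0.\tag{1.7}$$
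*Then $M_a/s_\Lambda$ converges in distribution to $\mathcal M(w,\mu)$, which is almost surely finite. Every sequence tending to $0$ has a subsequence satisfying (1.7).*

The theorem does not require $\overline H$ to be regularly varying, and it yields exact conditions.

**Corollary 1.5.** *Assume (1.3), (1.6) and $h>0$. In (i)–(iii), let $aG_\Lambda\sim v_\Lambda$.*

*(i) $M_a/v_\Lambda$ is bounded in probability as $a\to0$ if and only if $n\overline H(v_n)$ is bounded.*

*(ii) It converges in distribution to $\mathcal M(1,0)$ if and only if $n\overline H(v_n)\to0$.*

*(iii) If $n\overline H(v_n)\to\zeta\in(0,\infty)$, it converges in distribution to $\mathcal M(1,\mu)$ with $\mu(y,\infty)=\zeta y^{-1/h}$.*

*(iv) If $n\overline H(v_n)\to\infty$ and $\overline H$ is regularly varying of index $-\beta=-1/h$, the conclusion of Corollary 1.3(i) holds.*

Subsection 4.3 shows that (1.6) cannot be dropped here. A limit of the type in (iii) was found by Wang (2014), over a finite horizon, for a walk attracted to fractional Brownian motion and perturbed by independent noise. In our case the same innovations produce both components, and $Z$ need not be Gaussian. The moment of order $1/h$ is also the critical one in the fractional invariance principle; see Johansen and Nielsen (2012).

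The last regime is that of light tails with $h\le0$. Call the upper tail of $F$ rapidly varying if, for all $\lambda>1$ and $\eta>0$, ultimately $\overline F(\lambda y)\le\eta\overline F(y)$. This includes tails which vanish. The definition for the lower tail is symmetric. Put
$$S_N^*=\max_{0\le n\le N}S_n,\qquad m_N=\mathrm ES_N^* .$$

**Theorem 1.6.** *Assume (1.3), (1.6) and $h\le0$. Assume that the upper tail of $F$ is rapidly varying, and the lower one as well if $g^->0$. Then $(m_N)$ is slowly varying and unbounded. If $aG_\Lambda\sim m_\Lambda$, then $M_a/m_\Lambda\to1$ in probability.*

This is an analogue of Gnedenko's (1943) theorem on the relative stability of maxima.

The table collects the results under (1.3) and (1.6), when $\overline H$ is regularly varying of index $-\beta$. We write $1/\beta=0$ for the tails of Theorem 1.6.

| Range | Behavior of $M_a$ | Result |
|---|---|---|
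| (1.4) fails, e.g. $1/\beta>\gamma$ | infinite | Theorem 1.1 |
| $1/\beta=\gamma$ and (1.4) holds | finite, with no nondegenerate affine limit | Corollary 1.3(ii) |
| $h\vee0<1/\beta<\gamma$ | Fréchet limit | Corollary 1.3(i) |
| $1/\beta=h>0$ | limit points $\mathcal M(w,\mu)$, where $\mu(y,\infty)=((1-w)/y)^\beta$ | Theorem 1.4, $s_n=v_n+b_n$ |
| $0\le1/\beta<h$ | limit $\sup_t(Z(t)-t^\gamma)$ | Corollary 1.5(ii) |
| $1/\beta=0\ge h$ | deterministic to first order | Theorem 1.6 |

We do not study the fluctuations in the last row. For irregular tails outside the scope of Theorem 1.4, we obtain no limit theorem.

The letter $c$ denotes a positive constant which may differ between occurrences. The uniform convergence theorem, Potter's bound and Karamata's theorem are used as in Bingham, Goldie and Teugels (1989, §1.5).

## 2. Proof of Theorem 1.1

We begin with three lemmas used throughout the paper. Define $Y_i$ from $X_i$ as $Y$ is defined from $X$. The sequence $(g_j)$ is bounded and has finitely many negative terms. Hence $\sum_{j<n}|g_j|\sim G_n$, and there is an integer $j_0$ such that
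$$Y=\max_{j\le j_0}g_jX\quad\text{and}\quad|X|\le cY\qquad\text{on }\{Y>0\}.\tag{2.1}$$
In particular, $g_jX\le c|g_j|Y$ always. Set
$$\phi(s)=\mathrm E\bigl((sX)^2\wedge|sX|\bigr).$$
Then $\phi(s)=o(|s|)$ at $0$, and $\phi(s)\le|s|^r\mathrm E|X|^r$ for $1\le r\le2$. We will also use the inequality
$$e^u\le1+u+(u^2\wedge|u|),\qquad u\le1.\tag{2.2}$$

**Lemma 2.1.** *Let $(D_i)$ be martingale differences and $\Sigma=\sum_i\mathrm E(D_i^2\wedge|D_i|)$. Then $\mathrm E\max_k|D_1+\dots+D_k|\le2\sqrt\Sigma+2\Sigma$.*

**Proof.** Split $D_i$ according to whether $|D_i|\le1$, and center both parts conditionally on the past. Use Doob's $\mathrm L^2$ inequality for the small parts and the triangle inequality for the large ones. ∎

**Lemma 2.2.** *Let $j\ge0$, and let $I$ be a finite set of positive integers whose mutual distances exceed $j$. For any real numbers $x_n,u_n$,*
$$\mathrm P\{\exists n\in I:S_{n+j}>x_n-u_n\}\ge\mathrm P\{\exists n\in I:g_jX_n>x_n\}\,\min_{n\in I}\mathrm P\{S_{n+j}-g_jX_n\ge-u_n\}.$$

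**Proof.** Decompose according to the largest $n\in I$ with $g_jX_n>x_n$. The variable $S_{n+j}-g_jX_n$ is independent of $(X_i)_{i\in I,\,i\ge n}$. ∎

For upper bounds, we split the process according to the lag. Given a positive integer $J$, write
$$S_n=A_n+B_n,\qquad A_n=\sum_{0\le j<J}g_jX_{n-j},\quad B_n=\sum_{j\ge J}g_jX_{n-j}.$$
If at most one of the $Y_{n-j}$, $0\le j<J$, exceeds a positive number $u$, then
$$A_n\le\max_{0\le j<J}Y_{n-j}+Ju.\tag{2.3}$$
The device of excluding two large summands goes back to Erdős (1949). In $B_n$ the coefficients damp the large innovations, which permits an exponential bound.

**Lemma 2.3.** *Let $\epsilon>0$ and $0<\delta<(1-\gamma)/4$. Put $J=\lceil z^{1/4}\rceil$ and $\theta=z^{\delta-1}$. For $z$ large enough and all $n$,*
$$\mathrm P\Bigl\{\max_{i\le n}Y_i\le z,\ S_n>(1+2\epsilon)z\Bigr\}\le J^2\,\overline H(\epsilon z/J)^2+\exp\bigl(-\epsilon z^\delta+R_n(z)\bigr),$$
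*where*
$$R_n(z)=\sum_{j<n}\bigl(\phi(\theta g_j)+\theta|g_j|\,\mathrm E(|X|;Y>z)\bigr).$$

**Proof.** By (2.3), on the event considered either two of the $Y_{n-j}$, $j<J$, exceed $\epsilon z/J$, or $B_n>\epsilon z$. The first case gives the first term.

On the same event, $\theta B_n$ is the sum of the independent variables
$$U_j=\theta g_jX_{n-j}\mathbf 1\{Y_{n-j}\le z\},\qquad J\le j<n.$$
For large $z$ we have $U_j\le cz^\delta|g_j|\le1$, because $\sup_{j\ge J}|g_j|=z^{-(1-\gamma)/4+o(1)}$. Since $X$ is centered, (2.2) gives $\mathrm E\exp(\sum U_j)\le\exp R_n(z)$. Markov's inequality yields the second term. ∎

For every $\lambda>1$ there is an integer $l$ such that $G_{ln}\ge\lambda G_n$ ultimately. Since $(G_n)$ is ultimately increasing, the convergence of $\sum\overline H(\lambda G_n)$ does not depend on the positive number $\lambda$.

**2.1. Proof of assertion (i).** Fix $K>0$. By (2.1), there are $j\le j_0$ and a residue class modulo $j+1$ over which $\sum_n\mathrm P\{g_jX>(K+1)G_{n+j}\}$ diverges. Apply Lemma 2.2 to increasing finite parts of this class. We obtain
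$$\mathrm P\{\exists n\ge N:S_n>KG_n\}\ge\inf_{n\ge N}\mathrm P\{S_{n+j}-g_jX_n\ge-G_{n+j}\}.$$
Since $\sum_{i<n}\phi(g_i/G_n)\to0$, Lemma 2.1 shows that the right side tends to $1$ as $N\to\infty$. Hence $\limsup S_n/G_n\ge K$ almost surely, for every $K$. ∎

**2.2. Proof of assertion (ii).** Fix $\eta>0$. By the Borel–Cantelli lemma, almost surely $\max_{i\le n}Y_i\le\eta G_n$ for large $n$. Moreover $n\overline H(G_n)\to0$, so $\overline H(y)\le y^{-1/\gamma+o(1)}$.

Apply Lemma 2.3 with $\epsilon=1$ and $z=\eta G_n$. The first term is at most $n^{(\gamma-3)/2+o(1)}$, which is summable. The second is summable because $R_n(z)=o(\theta G_n)=o(z^\delta)$. Hence $\limsup S_n/G_n\le3\eta$ almost surely, for every $\eta$. ∎

## 3. Proof of Theorem 1.2 and Corollary 1.3

**3.1. Proof of Theorem 1.2.** Put $z_n=x+aG_n$. In the first two steps we fix $K$ and let $x\to\infty$ under the restriction $\Psi_a(x)\le K$. All estimates are uniform in $n\ge1$ and in such $a\le1$.

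We have $z_n\ge x-c$, and $z_i\le z_n+c$ for $i\le n+j_0$. Therefore, for large $x$,
$$n\overline H(z_n)\le2\Psi_a(x)\le2K,\tag{3.1}$$
and so $n\le z_n^{\beta+o(1)}$. Write $|g|_{r,n}=(\sum_{j<n}|g_j|^r)^{1/r}$. This is $O(n^\chi)$ for every $\chi>(\gamma-1+1/r)_+$. By (1.5), there is thus $\kappa>0$ such that, for large $x$,
$$|g|_{r,n+j_0}\le z_n^{1-\kappa}.\tag{3.2}$$
Also, by independence and regular variation, for each $\lambda>0$,
$$\mathrm P\{\exists n\ge1:Y_n>\lambda z_n\}=1-\exp\bigl(-(\lambda^{-\beta}+o(1))\Psi_a(x)\bigr).\tag{3.3}$$

*Step 1. Upper bound.* Let $0<\epsilon<1/4$ and $z=z_n/(1+2\epsilon)$. If $Y_i\le(1-4\epsilon)z_i$ for all $i$ and $x$ is large, then $\max_{i\le n}Y_i\le z$.

Apply Lemma 2.3 with $\delta<\kappa$. By Hölder's inequality,
$$R_n(z)\le c\bigl(\theta|g|_{r,n}\bigr)^r+c\,\theta|g|_{r,n}\bigl(n\overline H(z)\bigr)^{1-1/r},$$
which is bounded in view of (3.1) and (3.2). The bound in the lemma is therefore at most
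$$z^{(1-3\beta)/2+o(1)}+ce^{-\epsilon z^\delta}.$$
This is $o(\overline H(z_n))$, since $\beta\ge1/\gamma>1$. Summing over $n$,
$$\mathrm P\{M_a>x\}\le\mathrm P\{\exists n:Y_n>(1-4\epsilon)z_n\}+o(\Psi_a(x)).$$

*Step 2. Lower bound.* Suppose that $M_a\le x$ and $Y_n>(1+2\epsilon)z_n$. By (2.1), for large $x$,
$$\min_{j\le j_0}(S_{n+j}-g_jX_n)\le-\epsilon z_n.$$
This last event is independent of $X_n$. Its probability tends to $0$ uniformly, by Lemma 2.1 and (3.2). Summing over $n$,
$$\mathrm P\{M_a>x\}\ge\mathrm P\{\exists n:Y_n>(1+2\epsilon)z_n\}-o(\Psi_a(x)).$$

For $u,t>0$, the ratio $(1-e^{-ut})/(1-e^{-t})$ lies between $1$ and $u$. Also $t\le c(1-e^{-t})$ for $t\le K$. Using (3.3) and letting $\epsilon\to0$, we obtain the theorem under our restriction.

*Step 3. Removing the restriction.* It suffices to consider sequences along which $x+1/a\to\infty$ and $\Psi_a(x)$ converges in $[0,\infty]$. For every fixed $x_0$ we have $\Psi_a(x_0)\to\infty$ as $a\to0$. So if the limit is finite, then $x\to\infty$ and the previous steps apply.

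If the limit is infinite, let $x_K$ be the smallest nonnegative integer with $\Psi_a(x_K)\le K$. Ultimately $x_K>x$, and $x_K\to\infty$ by the same remark. Since $\Psi_a(x_K)\sim\Psi_a(x_K-1)>K$, we have $\Psi_a(x_K)\to K$. Hence
$$\liminf\mathrm P\{M_a>x\}\ge\lim\mathrm P\{M_a>x_K\}=1-e^{-K},$$
and $K$ is arbitrary. ∎

**3.2. Proof of Corollary 1.3.** With $x_K$ as above,
$$\{M_a>x_K\}\subset\{\Psi_a(M_a)\le K\}\subset\{M_a>x_K-1\}.$$
The probabilities of the outer events tend to $1-e^{-K}$ as $a\to0$, which gives the exponential limit.

Now let $x\to\infty$ with $a\le1$, and let $N$ be an integer with $aG_N\sim x$. For positive $\lambda$ and $T$, the uniform convergence theorem gives
$$\frac1{N\overline H(x)}\sum_{1\le n\le TN}\overline H(\lambda x+aG_n)\to\int_0^T(\lambda+t^\gamma)^{-\beta}\,\mathrm dt.\tag{3.4}$$
If $\beta\gamma>1$, Potter's bound allows $T=\infty$. Taking $x=b_\Lambda$ and $N=\Lambda$, and evaluating the integral, proves (i).

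Let $\beta\gamma=1$. The integral in (3.4) diverges with $T$, so $N\overline H(x)=o(\Psi_a(\lambda x))$. The terms with $n\le TN$ contribute $O(N\overline H(x))$ to both $\Psi_a(\lambda x)$ and $\Psi_a^0(x)$. For $n>TN$, the ratio of corresponding terms lies between $(1+\lambda T^{-\gamma})^{-\beta}+o(1)$ and $1$. Thus
$$\Psi_a(\lambda x)\sim\Psi^0_a(x)\quad\text{for every }\lambda>0.$$
If instead $x$ stays bounded and $a\to0$, both sides tend to infinity. This proves the first claim in (ii). It also shows that, for every $\lambda>1$,
$$\lim_{a\to0}\ \sup_{x>0}\mathrm P\{x<M_a\le\lambda x\}=0.\tag{3.5}$$

Suppose that $(M_a-d_a)/e_a$, with $e_a>0$, converges in distribution to a nondegenerate $\xi$ along a sequence. Choose continuity points $u_1<u_2<u_3$ such that $\mathrm P\{\xi\le u_1\}$ and $\mathrm P\{u_2<\xi\le u_3\}$ are positive. Since $M_a\ge0$, ultimately $d_a+u_1e_a\ge0$. Then
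$$\frac{d_a+u_3e_a}{d_a+u_2e_a}\le\frac{u_3-u_1}{u_2-u_1},$$
which contradicts (3.5). ∎

## 4. Proof of Theorem 1.4 and Corollary 1.5

Under (1.3), $(\sigma_n)$ is regularly varying of index $1/\alpha$. The description of domains of attraction by truncated moments (Feller, 1971, §XVII.5) also shows that
$$\phi\text{ is regularly varying of index }\alpha\text{ at }0,\qquad n\phi(1/\sigma_n)\to c_1\in(0,\infty).\tag{4.1}$$

**4.1. Proof of Theorem 1.4.** Negative innovations may cause downward spikes much larger than $s_n$, so we cannot rely on a functional limit theorem. We use finite dimensional convergence and a one-sided modulus of continuity.

Since $n\overline H(s_n)$ is bounded and $0<h<1$, the sequence $N\overline H(ys_N)$ is bounded for each $y>0$. Moreover, by Potter's bound,
$$N\overline H(\lambda s_N)\le c/\lambda\quad(\lambda\ge1,\ N\text{ large}),\qquad\overline H(y)\le y^{-1/h+o(1)}.\tag{4.2}$$
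The last sentence of the theorem then follows from Helly's selection theorem.

*Step 1. Finite dimensional distributions.* Results like the next one are classical; see Kasahara and Maejima (1988). We prove the version that we need.

**Lemma 4.1.** *Assume (1.3) and $h>0$.*

*(i) For large $n$, every $k$ and every $C\subset\{0,\dots,n-1\}$, we have $\mathrm E|\sum_{j\in C}g_jX_{k-j}|\le cv_n$.*

*(ii) If $n/\Lambda\to t\ge0$, then $S_n/v_\Lambda\to Z(t)$ in distribution, jointly for finitely many such sequences.*

**Proof.** Since $h>0$, we can choose $1<\alpha_-<\alpha<\alpha_+<1/(1-\gamma)$. By (4.1) and Potter's bound,
$$\phi(u/\sigma_\Lambda)\le c\bigl(|u|^{\alpha_-}+|u|^{\alpha_+}\bigr)/\Lambda,\qquad|u|\le\sigma_\Lambda.\tag{4.3}$$
Note that $\sup_j|g_j|/g_\Lambda=o(\sigma_\Lambda)$. Karamata's theorem then gives $\sum_{j<n}\phi(g_j/v_n)\le c$, and Lemma 2.1 gives (i).

For (ii), write $S_n/v_\Lambda=\sigma_\Lambda^{-1}\sum_if_\Lambda(i/\Lambda)X_i$, where
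$$f_\Lambda(u)=\frac{g_{n-\lceil\Lambda u\rceil}}{g_\Lambda}\mathbf 1\{0<u\le n/\Lambda\}.$$
These functions converge almost everywhere to $f(u)=(t-u)^{\gamma-1}\mathbf 1\{0<u<t\}$. Their $\mathrm L^{\alpha_+}$ norms converge to that of $f$ by Karamata's theorem, so the convergence holds in $\mathrm L^{\alpha_+}$.

For step functions $\psi$ supported in a fixed bounded interval, (1.3) gives $\sigma_\Lambda^{-1}\sum_i\psi(i/\Lambda)X_i\to\int\psi\,\mathrm dL$, jointly for finitely many $\psi$. By (4.3) and Lemma 2.1, the upper limit of the $\mathrm L^1$ error made in replacing $f_\Lambda$ by $\psi$ tends to $0$ as $\psi\to f$ in $\mathrm L^{\alpha_+}$. At the same time, $\int\psi\,\mathrm dL\to Z(t)$ in probability. ∎

*Step 2. A one-sided modulus of continuity.* For a large integer $N$, put $J=\lceil N^{h/8}\rceil$ and $\delta=h(1-\gamma)/16$. Define $A_n$ and $B_n$ with this $J$. Let $\Omega_N$ be the event that

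- $X_i\le N^{h+\delta}$ for all $i\le N$, and
- no two indices in $[1,N]$ at distance less than $J$ both have $Y_i>N^{3h/4}$.

By (4.2), for large $N$,
$$\mathrm P(\Omega_N^c)\le N^{-\delta/h+o(1)}+N^{1+h/8-3/2+o(1)}\le N^{-\delta}.$$
On $\Omega_N$, (2.3) gives
$$A_n\le\max_{0\le j<J}Y_{n-j}+2N^{7h/8},\qquad n\le N.\tag{4.4}$$

Let $\xi_i=X_i\wedge N^{h+\delta}-\mathrm E(X\wedge N^{h+\delta})$. On $\Omega_N$ we have $X_i\le\xi_i$ for $1\le i\le N$. Let $\omega(m)$ be the largest sum of at most $m$ consecutive terms of $\xi_1,\dots,\xi_N$, the empty sum included.

**Lemma 4.2.** *For $1\le m\le N$, we have $\mathrm E\,\omega(m)\le c(\sigma_m+N^{h+\delta})\log(2N/m)$.*

**Proof.** Let $\theta=1/(\sigma_m+N^{h+\delta})$. By (2.2) and (4.1), $\log\mathrm Ee^{\theta\xi_1}\le\phi(\theta)\le c/m$.

Define $R_0=0$ and $R_k=(R_{k-1}+\xi_k)_+$, the largest sum of consecutive terms ending at $k$. This is a submartingale. By time reversal, $R_{2m}$ is distributed as $\max_{0\le k\le2m}(\xi_1+\dots+\xi_k)$. Two applications of Doob's $\mathrm L^2$ inequality give
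$$\mathrm E\exp\Bigl(\theta\max_{k\le2m}R_k\Bigr)\le4\,\mathrm Ee^{\theta R_{2m}}\le16\bigl(\mathrm Ee^{\theta\xi_1}\bigr)^{2m}\le c.$$
Any $m$ consecutive indices in $[1,N]$ lie in one of the intervals $(lm,(l+2)m]$ with $0\le l<N/m$. Hence $\mathrm Ee^{\theta\omega(m)}\le cN/m$, and Jensen's inequality concludes. ∎

For large $N$, the numbers $d_m=g_{m-1}-g_m$, $m>J$, are nonnegative by (1.6). For $J\le\ell\le N$, set
$$\Delta(\ell)=\sum_{m>J}d_m\,\omega(m\wedge\ell).$$
Let $n\le N$, and let $0\le k\le\infty$ satisfy $k\wedge N\le\ell$, with the convention $g_\infty=0$. On $\Omega_N$, summation by parts gives
$$\sum_{j\ge J}(g_j-g_{j+k})X_{n-j}=\sum_{m>J}d_m\sum_{J\vee(m-k)\le j<m}X_{n-j}\le\Delta(\ell).\tag{4.5}$$

We claim that, uniformly in $\ell$,
$$\mathrm E\Delta(\ell)\le cv_\ell\log(2N/\ell)+o(s_N).\tag{4.6}$$
Indeed, the term $N^{h+\delta}$ in Lemma 4.2 contributes at most $cg_JN^{h+\delta}\log2N=N^{h-\delta+o(1)}$. As for the term $\sigma_m$, the indices $m>\ell$ contribute at most $cv_\ell\log(2N/\ell)$. By Potter's bound, the indices $m>J$ in $(2^{-l-1}\ell,2^{-l}\ell]$ contribute at most $c(l+1)2^{-lh/2}v_\ell\log(2N/\ell)$. Summing over $l\ge0$ proves (4.6).

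*Step 3. Large times.* By (4.4), and (4.5) with $k=\infty$, on $\Omega_N$ we have
$$S_N^*\le\max_{i\le N}Y_i+2N^{7h/8}+\Delta(N).$$
Thus (4.2) and (4.6) give, for large $N$ and all $\lambda>0$,
$$\mathrm P\{S_N^*>\lambda s_N\}\le c/\lambda+N^{-\delta}.\tag{4.7}$$
We now sum over dyadic blocks, as is done for random walks (Shneer and Wachtel, 2009). Let $T$ be a positive integer and $N_l=2^lT\Lambda$. Potter's bound gives $s_{N_l}/(aG_{N_{l-1}})\le c(2^lT)^{-(\gamma-h)/2}$. Applying (4.7) to each $N_l$, $l\ge1$, we obtain
$$\limsup_{a\to0}\mathrm P\{\exists n>T\Lambda:S_n>aG_n\}\le cT^{-(\gamma-h)/2}.\tag{4.8}$$
By (4.7) and (4.8), $M_a/s_\Lambda$ is bounded in probability.

*Step 4. A grid and the large innovations.* Fix positive integers $T,K$, and $\epsilon>0$ with $\mu\{\epsilon\}=0$. Put
$$N=T\Lambda,\qquad s=s_\Lambda,\qquad n_l=\lfloor l\Lambda/K\rfloor,\qquad I=\{i\le N:Y_i>\epsilon s\},$$
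and define
$$V_a=\max_{0\le l\le KT}(S_{n_l}-aG_{n_l})\ \vee\ \max_{i\in I}(S_{i-1}+Y_i-aG_i).$$
Define $V$ like $\mathcal M(w,\mu)$, but keeping only the times $t=l/K\le T$ and the points with $t_i\le T$ and $y_i>\epsilon$.

**Lemma 4.3.** *$V_a/s$ converges in distribution to $V$.*

**Proof.** For $i\in I$, replace $X_i$ by an independent variable distributed as $X$ given $Y\le\epsilon s$. The resulting variables $X_i^\circ$, $i\le N$, are independent of $(I,(Y_i)_{i\in I})$. Let $S^\circ$ be the process built from them.

Choose $r\in(\alpha,1/h)$, so that $\mathrm EY^r<\infty$ by (4.2). Since $\overline H(\epsilon s)=O(1/\Lambda)$, (2.1) and Hölder's inequality give $\mathrm E|X_i-X_i^\circ|=O(\Lambda^{1/r-1})$. Hence
$$\max_{n\le N}\mathrm E|S_n-S_n^\circ|\le\Lambda^{\gamma-1+1/r+o(1)}=o(v_\Lambda).$$
In particular, Lemma 4.1(ii) holds for $S^\circ$ up to time $N$. As $S_{i-1}-S_{i-1}^\circ$ is independent of $Y_i$, we also have $\mathrm E\sum_{i\in I}|S_{i-1}-S^\circ_{i-1}|=o(s)$. So we may replace $S$ by $S^\circ$ in $V_a$.

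By (1.7), the finite point process $\sum_{i\in I}\delta_{(i/\Lambda,Y_i/s)}$ converges in distribution to the Poisson process restricted to $[0,T]\times(\epsilon,\infty)$. It is independent of $S^\circ$. Take versions of these point processes which converge almost surely, condition on them, and apply Lemma 4.1(ii). Since $aG_n/s-(n/\Lambda)^\gamma\to0$ uniformly in $n\le N$, the lemma follows. ∎

We next describe the process just after a large innovation. The variable
$$Q_i=\max_{0\le j<J}|S_{i+j}-g_jX_i-S_{i-1}|$$
is independent of $X_i$. It is bounded by the sum of $J$ absolute increments of the process in which $X_i$ is replaced by $0$. These increments are bounded in $\mathrm L^1$, because $\sum|g_{j+1}-g_j|<\infty$. Hence $\mathrm E\sum_{i\in I}Q_i=O(J)=o(s)$. Using (2.1) and $a|G_{i+j}-G_i|\le cJ$, we get, uniformly in $i\in I$,
$$\max_{0\le j<J}(S_{i+j}-aG_{i+j})=S_{i-1}+Y_i-aG_i+o_P(s).\tag{4.9}$$

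In particular, $M_a\ge V_a-o_P(s)$. Moreover, $V$ increases to $\mathcal M(w,\mu)$ when $T\to\infty$, $K=T!$ and $\epsilon\downarrow0$. Therefore, for every $x$,
$$\liminf\mathrm P\{M_a>xs\}\ge\mathrm P\{\mathcal M(w,\mu)>x\}.\tag{4.10}$$
Together with Step 3, this shows that $\mathcal M(w,\mu)$ is almost surely finite.

*Step 5. The remaining times.* Suppose that $n\le N$ is not of the form $i+j$ with $i\in I$ and $0\le j<J$. By (4.4), for small $a$,
$$S_n\le B_n+2\epsilon s\quad\text{on }\Omega_N.\tag{4.11}$$
Fix $x$, and let $\tau$ be the first $n$ with $B_n-aG_n>xs$. If $\tau\le N$, let $\tau'$ be the first grid point $n_l\ge\tau$. Then $\tau'-\tau\le\ell$, where $\ell=\lceil\Lambda/K\rceil$.

For $0\le k\le\ell$,
$$B_n-B_{n+k}=\sum_{j\ge J}(g_j-g_{j+k})X_{n-j}-\sum_{J\le j<J+k}g_jX_{n+k-j}.$$
The last sum involves only innovations of index greater than $n-J$, so it is independent of $\{\tau=n\}$. Since $J\le\ell$ for small $a$, its $\mathrm L^1$ norm is at most $cv_\ell$ by Lemma 4.1(i). With (4.5) and (4.6), this gives
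$$\mathrm E\bigl((B_\tau-B_{\tau'})_+;\,\tau\le N,\,\Omega_N\bigr)\le\bigl(cK^{-h}\log(2KT)+o(1)\bigr)s.$$
Furthermore, $a(G_{\tau'}-G_\tau)\le(K^{-\gamma}+o(1))s$ and $\max_l|A_{n_l}|=O_P(J)=o_P(s)$. If $K^{-\gamma}<\epsilon/2$, Markov's inequality yields
$$\limsup\mathrm P\{\tau\le N,\ V_a\le(x-2\epsilon)s\}\le c\epsilon^{-1}K^{-h}\log(2KT).$$
Combining this with (4.8), (4.9), (4.11) and Lemma 4.3,
$$\limsup\mathrm P\{M_a>(x+2\epsilon)s\}\le\mathrm P\{V\ge x-2\epsilon\}+c\epsilon^{-1}K^{-h}\log(2KT)+cT^{-(\gamma-h)/2}.$$
Bound $V$ by $\mathcal M(w,\mu)$ and replace $x$ by $x-2\epsilon$. Let $K\to\infty$, then $T\to\infty$, then $\epsilon\to0$. We obtain
$$\limsup\mathrm P\{M_a>xs\}\le\mathrm P\{\mathcal M(w,\mu)\ge x\}.$$
With (4.10), this proves the theorem. ∎

**4.2. Proof of Corollary 1.5.** If $n\overline H(v_n)\to\zeta\in[0,\infty)$, then $n\overline H(yv_n)\to\zeta y^{-1/h}$, because $\overline H$ is monotone and $(v_n)$ is regularly varying. Theorem 1.4 with $s_n=v_n$ thus gives (iii) and the sufficiency in (i) and (ii).

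For (iv), take $s_n=b_n$. Then $w=0$ and $\mu(y,\infty)=y^{-\beta}$, so that
$$\mathrm P\{\mathcal M(0,\mu)\le x\}=\exp\Bigl(-\int_0^\infty(x+t^\gamma)^{-\beta}\,\mathrm dt\Bigr).$$

For the necessity in (i), suppose that $n\overline H(v_n)\to\infty$ along a subsequence. Along a further one, $n\mathrm P\{g_jX>v_n\}\to\infty$ for some $j\le j_0$. Fix $K$, and take $\Lambda=\lfloor n/K\rfloor$ and $a=v_\Lambda/G_\Lambda$, so that $v_n\sim K^hv_\Lambda$. Apply Lemma 2.2 to the multiples of $j+1$ in $[1,\Lambda]$, with thresholds $v_n$ and $v_n/2$. By Lemma 4.1(i),
$$\liminf\mathrm P\{M_a>(K^h/2-2)v_\Lambda\}\ge1-cK^{-h}.$$
As $K$ is arbitrary, $M_a/v_\Lambda$ is not bounded in probability.

For the necessity in (ii), we know from (i) that $n\overline H(v_n)$ is bounded. If it does not tend to $0$, then (1.7) holds along some sequence with $s_n=v_n$ and $\mu[1,\infty)>0$. Since $\mathcal M(1,\mu)\ge\mathcal M(1,0)$, it suffices to show that this inequality is strict with positive probability.

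Choose a rational $t_0$ such that $Z(t_0)-t_0^\gamma>\mathcal M(1,0)-1/2$ with positive probability. By continuity in probability, $\mathrm P\{Z(t)+1-t^\gamma>\mathcal M(1,0)\}$ is positive for all $t$ in some interval $(t_0,t_0+\eta)$. The Poisson process is independent of $Z$, and it has a point in $(t_0,t_0+\eta)\times[1,\infty)$ with positive probability. The claim follows. ∎

**4.3. The role of assumption (1.6).** Let $F$ be standard Gaussian and $1/2<\gamma<1$, so that $h>0$ and $n\overline H(v_n)\to0$. We construct positive coefficients $g_j\sim j^{\gamma-1}$ for which $M_a/v_\Lambda\to\infty$ in probability when $aG_\Lambda\sim v_\Lambda$.

Put $g_0=1$ and $g_j=j^{\gamma-1}(1\pm\eta_j)$, where $\eta_j=(\log(j+2))^{-1/4}$ and the signs are independent and uniform. Given the signs, for $N\le n<n+k\le2N$,
$$\operatorname{Var}(S_{n+k}-S_n)\ge\sum_{0\le j<N}(g_{j+k}-g_j)^2.$$
Conditionally on the signs of index less than $j+k$, the $j$-th term is at least $\eta_{2N}^2(2N)^{2\gamma-2}$ with probability at least $1/2$. By Hoeffding's inequality, fewer than $N/4$ terms are that large with probability at most $e^{-N/8}$. Sum over $k\le N$ and use the Borel–Cantelli lemma. We can then fix the signs so that, for large $N$, all these variances are at least $c\eta_{2N}^2v_N^2$.

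Sudakov's inequality states that $N$ centered, jointly Gaussian variables at mutual $\mathrm L^2$ distances at least $d$ have an expected maximum at least $cd\sqrt{\log N}$. The variance of the maximum is at most the largest of their variances. Both facts are in Boucheron, Lugosi and Massart (2013). Hence $\max_{\Lambda\le n\le2\Lambda}S_n/v_\Lambda$ has mean at least $c(\log\Lambda)^{1/4}$ and bounded variance. Since $aG_{2\Lambda}=O(v_\Lambda)$, we get $M_a/v_\Lambda\to\infty$ in probability.

## 5. Proof of Theorem 1.6

For large $N$, define the nondecreasing sequence $(\rho_N)$ by
$$\sum_{j<N}\phi(g_j/\rho_N)=1.$$

*Step 1.* We show that $v_N=o(\rho_N)$ and $\rho_N=o(m_N)$. By (4.1), for $\lambda>0$ and $0<t_1<t_2$,
$$\sum_{t_1N\le j<t_2N}\phi\Bigl(\frac{g_j}{\lambda v_N}\Bigr)\to c_1\lambda^{-\alpha}\int_{t_1}^{t_2}u^{\alpha(\gamma-1)}\,\mathrm du.\tag{5.1}$$
Since $h\le0$, the integral diverges as $t_1\to0$. Hence $v_N=o(\rho_N)$. It follows that $\sum_{N\le j<2N}\phi(g_j/\rho_N)\to0$. As $\phi(s/\lambda)\le\phi(s)/\lambda$ for $\lambda\ge1$, we get $\rho_{2N}\sim\rho_N$, so $(\rho_N)$ is slowly varying.

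We claim that, for every $\lambda>0$,
$$\liminf_{N\to\infty}\mathrm P\{S_N>\lambda\rho_N\}>0.\tag{5.2}$$
Suppose first that $(\rho_N)$ is bounded. By Lemma 2.1, $B_N$ is bounded in $\mathrm L^1$, uniformly in $J$ and $N$. Since $\sum|g_j|=\infty$, the independent term $A_N$ exceeds any given level with positive probability once $J$ is fixed large enough. This gives (5.2).

Suppose now that $\rho_N\to\infty$. By (1.3) and (4.1),
$$\frac{\log\mathrm Ee^{itsX}}{\phi(s)}\to\log\mathrm Ee^{itL(1/c_1)}\quad\text{as }s\downarrow0.$$
Hence $S_N/\rho_N$ converges in distribution to $L(1/c_1)$. This variable is unbounded above because $\alpha>1$, and (5.2) follows.

For fixed $K$, the variables $\sum_{j<N}g_jX_{kN-j}$, $1\le k\le K$, are independent copies of $S_N$. By (5.1) and Lemma 2.1, they differ from $S_{kN}$ by $O(v_N)$ in $\mathrm L^1$. So (5.2) provides, for each $\lambda$, an integer $K$ with $\liminf m_{KN}/\rho_N\ge\lambda/2$. Since $(m_N)$ is nondecreasing and $(\rho_N)$ is slowly varying, $m_N/\rho_N\to\infty$. In particular, $m_N\to\infty$.

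*Step 2.* We show that $S_N^*$ is concentrated. The proof uses the martingale decomposition behind the Efron–Stein inequality (see Boucheron, Lugosi and Massart, 2013).

**Lemma 5.1.** $\mathrm E|S_N^*-m_N|=o(m_N)$.

**Proof.** Let $\nu$ be the first time at which $S_N^*$ is attained, and put $e_i=g_{\nu-i}\mathbf 1\{i\le\nu\}$. Then $S_N^*=\sum_{i\le N}e_iX_i$.

With the other innovations fixed, $S_N^*$ is a convex function $f_i(x)$ of $X_i=x$, and $e_i=e_i(x)$ is a subgradient of it. Put $e_i^0=e_i(0)$, which does not depend on $X_i$, and
$$u_i(x)=f_i(x)-f_i(0)-e_i^0x,\qquad U_i=u_i(X_i),\qquad W_i=(e_i-e_i^0)X_i.$$
By convexity, and because $X_i$ is centered,
$$0\le U_i\le W_i\le c|X_i|,\qquad\sum_i\mathrm EW_i=m_N.\tag{5.3}$$
Moreover, $|e_i|\ge|e_i^0|$ whenever $e_i^0X_i\ge0$. The conditional probability of this event, given the other innovations, is bounded away from $0$. Hence
$$\sum_i\mathrm E\phi(e_i^0/\rho_N)\le c\sum_i\mathrm E\phi(e_i/\rho_N)\le c.\tag{5.4}$$

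Write $\mathrm E_i$ for the expectation given $X_1,\dots,X_i$. Then
$$S_N^*-m_N=\sum_iX_i\,\mathrm E_{i-1}e_i^0+\sum_i(\mathrm E_i-\mathrm E_{i-1})U_i.$$
The function $x^2\wedge|x|$ is within a factor $2$ of the convex function $x^2/(1+|x|)$. So Jensen's inequality, (5.4) and Lemma 2.1 bound the $\mathrm L^1$ norm of the first sum by $c\rho_N$.

For the second sum, fix $\eta\in(0,1)$ and split $U_i$ at the level $\eta m_N$. By orthogonality and (5.3), the small parts contribute at most $\sqrt\eta\,m_N$ in $\mathrm L^2$. Therefore
$$\mathrm E|S_N^*-m_N|\le c\rho_N+\sqrt\eta\,m_N+2\sum_i\mathrm E(U_i;U_i>\eta m_N).\tag{5.5}$$

By (5.3), $U_i>\eta m_N$ forces $|X_i|>x_0$, where $x_0=\eta m_N/c\to\infty$. By convexity,
$$U_i\le u_i\bigl((1-\eta)X_i\bigr)+\eta W_i.$$
For large $N$, rapid variation gives $\mathrm P\{(1-\eta)X>y\}\le\eta\,\mathrm P\{X>y\}$ for all $y\ge(1-\eta)x_0$. The function $u_i(y)\mathbf 1\{y>(1-\eta)x_0\}$ is nondecreasing. Integrating over its level sets, with the other innovations fixed, we obtain
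$$\mathrm E\bigl(u_i((1-\eta)X_i);X_i>x_0\bigr)\le\eta\,\mathrm EU_i.$$
Thus positive innovations contribute at most $2\eta m_N$ to the sum in (5.5).

If $g^->0$, the same argument applies to negative innovations. If $g^-=0$, then $e_i\ge0$, so $U_i\le|e_i^0X_i|$ when $X_i<0$. Since $\eta m_N\ge\rho_N$ ultimately, negative innovations then contribute at most $\rho_N\sum_i\mathrm E\phi(e_i^0/\rho_N)\le c\rho_N$.

In both cases, the right side of (5.5) is at most $c\rho_N+(\sqrt\eta+8\eta)m_N$. As $\rho_N=o(m_N)$ and $\eta$ is arbitrary, the lemma follows. ∎

*Step 3.* Let $S'$ be the process built from $X_{N+1},X_{N+2},\dots$ For $2N<n\le3N$, summation by parts and (1.6) give
$$|S_n-S'_{n-N}|\le2g_N\max_{k\le N}|X_1+\dots+X_k|.$$
By Lemma 2.1 and (4.1), the right side has expectation at most $cv_N$. Hence
$$m_{3N}\le m_{2N}+2\,\mathrm E|S_{2N}^*-m_{2N}|+cv_N=(1+o(1))m_{2N}.$$
Being nondecreasing, $(m_N)$ is slowly varying.

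Markov's inequality gives (4.7) with $m_N$ in place of $s_N$, and without the last term. So (4.8) holds with $0$ in place of $h$. Lemma 5.1 gives $S^*_{\lfloor t\Lambda\rfloor}/m_\Lambda\to1$ in probability for each $t>0$. Consequently, for $0<\epsilon<T$,
$$1-\epsilon^\gamma+o_P(1)\le\frac1{m_\Lambda}\max_{n\le T\Lambda}(S_n-aG_n)\le1+o_P(1).$$
Letting $\epsilon\to0$ and $T\to\infty$ proves the theorem. ∎
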